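# Norm attainment forces M-ideals of compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Kim proved that, for reflexive $X$, property strict $(M)$ of a pair $(X,Y)$ implies the weak maximizing property. They proved the converse for $Y=c_0$. We prove the converse whenever $X$ or $Y$ has the compact approximation property. For every reflexive $X$ and every $Y$, we also show that $\mathcal K(X,Y)$ is an M-ideal in $\mathcal L(X,Y)$ if and only if the pair has the compact perturbation property and the compact operators are dense for uniform convergence on compact sets. We give non-reflexive versions, and complete classifications for the pairs $(\ell_1,Y)$, $(\ell_p,L_q)$ and $(L_p,\ell_q)$.

## 1. Introduction

Banach spaces are nonzero, real or complex. Write $\mathcal L=\mathcal L(X,Y)$, $\mathcal K=\mathcal K(X,Y)$ and $\|T\|_e=\operatorname{dist}(T,\mathcal K)$. We say that $\mathcal K$ is an *M-ideal* if $\mathcal L^*=\mathcal K^\perp\oplus_1V$ for some subspace $V$. The pair $(X,Y)$ has:

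- the *weak maximizing property* (WMP) if $T\in\mathcal L$ attains its norm whenever $\|Tz_n\|\to\|T\|$ for some sequence $(z_n)\subset B_X$ that is not weakly null;
- the *compact perturbation property* (CPP) if $T$ attains its norm whenever $\|T\|_e<\|T\|$;
- the *adjoint CPP* (ACPP) if $T^*$ attains its norm whenever $\|T\|_e<\|T\|$;
- *property* (R) if $(T+R)^*$ attains its norm whenever $R$ has rank one and $\|T+R\|>\|T\|$;
- *property* $(M)$ if, for every contraction $T$, all $\|y\|\le\|x\|$ and every weakly null sequence $(x_n)$,
$$\limsup\|y+Tx_n\|\le\limsup\|x+x_n\|;\tag{1}$$
- *property strict* $(M)$ if (1) holds strictly whenever $\|y\|<\|x\|$.

We have WMP ⇒ CPP ⇒ ACPP ⇒ (R), and the CPP forces $X$ to be reflexive [AGPT, JMR]. For reflexive $X$, the CPP and the ACPP coincide.

A single space has $(M)$ if its identity satisfies (1). It has the *Opial property* if $\limsup\|x_n\|<\limsup\|x+x_n\|$ for all $x\ne0$ and all weakly null $(x_n)$.

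### Previous results

W. Werner [W] proved that if $\mathcal K$ is an M-ideal, then $(X,Y)$ has the ACPP.

Han and Kim [HK, Theorems 3.1, 3.2] proved that strict $(M)$ implies the WMP when $X$ is reflexive. They proved the converse for $Y=c_0$ and left it open in general. They deduced that $(\ell_p,Y)$, $1<p<\infty$, has the WMP if $\mathcal K(\ell_p,Y)$ is an M-ideal. Using spaces without the compact approximation property (CAP), they showed that the WMP does not imply that $\mathcal K$ is an M-ideal.

Kalton and D. Werner [KW] showed that $(M)$ is equivalent to the M-ideal property if there are compact operators $K_n$ on $X$ with $K_n\to I$ and $K_n^*\to I$ strongly and $\|I-2K_n\|\to1$. The same equivalence is known when $X=Y$ has the metric CAP and contains no copy of $\ell_1$ [KW, O].

More recently, García, Maestre, Pinasco and Zalduendo [GMPZ] found renormings $X$ of $\ell_2$ for which $(X,X)$ has the CPP but not the WMP. Miranda [Mi], completing [DJM1], proved that $(L_p,L_q)$ has the WMP only for $p=q=2$. His key step is that $(\ell_2,L_q)$ fails the CPP for $q>2$.

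### New results

Consider the condition

**(A)** $\mathcal K$ is dense in $\mathcal L$ for uniform convergence on compact sets.

It holds if either $X$ or $Y$ has the CAP, in particular if either has a basis.

**Theorem A.** *Let $X$ be reflexive and let $Y$ be any Banach space.*

1. *The following are equivalent:*
   - (a) *$\mathcal K$ is an M-ideal in $\mathcal L$;*
   - (b) *$(X,Y)$ has* (A) *and the CPP;*
   - (c) *$(X,Y)$ has* (A) *and* (R)*;*
   - (d) *$(X,Y)$ has* (A) *and $(M)$.*
2. *Under* (A)*, the WMP is equivalent to strict $(M)$.*
3. *Assume* (A)*, and assume that $X$ or $Y$ has the Opial property or that $Y$ is uniformly convex. Then the WMP is equivalent to* (a)–(d)*.*

No separability or unconditionality is assumed. Part 1 shows that, for reflexive $X$, failure of approximation is the only obstruction to the converse of Werner's theorem. By [GMPZ], the geometric hypothesis in part 3 cannot be omitted. Two special cases are:

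- for $1<p<\infty$ and **every** $Y$, the pair $(\ell_p,Y)$ has the WMP if and only if $\mathcal K(\ell_p,Y)$ is an M-ideal;
- for reflexive $X$, $\mathcal K(X)$ is an M-ideal if and only if $X$ has the CAP and $(X,X)$ has the CPP.

I do not know whether part 2 holds for pairs failing (A). Its hereditary version, however, needs no approximation hypothesis.

**Corollary.** *A reflexive space has $(M)$ if and only if $(E,E)$ has the CPP for every closed subspace $E$. It has $(M)$ and the Opial property if and only if $(E,E)$ has the WMP for every closed subspace $E$.*

For $u\in X^{**}$ and $v\in Y^*$, define $u\otimes v\in\mathcal L^*$ by $(u\otimes v)(T)=u(T^*v)$. Call $T$ *sequentially approximable* if there are $K_n\in\mathcal K$ with $(u\otimes v)(K_n)\to(u\otimes v)(T)$ for all $u,v$. Such a sequence is automatically bounded. Let **(A$_s$)** mean that every $T\in\mathcal L$ is sequentially approximable. This holds, for example, if $X$ or $Y$ has a shrinking basis.

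The pair $(Y^*,X^*)$ has the *weak\*-to-weak\* maximizing property* [GP] if every adjoint $T^*$ with a maximizing sequence that is not weak\* null attains its norm. The pair $(X,Y)$ has *strict* $(sM^*)$ if
$$\limsup\|x^*+T^*y_\alpha^*\|<\limsup\|v+y_\alpha^*\|$$
for all contractions $T$, all $\|x^*\|<\|v\|$ and all bounded weak\* null nets $(y_\alpha^*)$. The second property implies the first [HK, Theorem 4.3].

**Theorem B.** *Let $X$ and $Y$ be any Banach spaces.*

1. *Under* (A$_s$)*, the M-ideal property, the ACPP and* (R) *are equivalent. If $Y^*$ is separable, then $\mathcal K$ is an M-ideal if and only if* (A$_s$) *and the ACPP both hold.*
2. *Under* (A$_s$)*, the pair $(Y^*,X^*)$ has the weak\*-to-weak\* maximizing property if and only if $(X,Y)$ has strict $(sM^*)$.*

Han and Kim proved that $(\ell_1,\ell_1)$ fails the ACPP. They also proved that if $(\ell_1,Y)$ has the ACPP, with $Y$ infinite-dimensional and not containing $\ell_1$, then all slices of $B_Y$ have diameter 2. We obtain a characterization. Recall that $Y$ has $(m_\infty)$ if
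$$\limsup\|y+y_n\|=\max\{\|y\|,\limsup\|y_n\|\}$$
for all $y$ and all weakly null $(y_n)$.

**Theorem C.** *For any Banach space $Y$, the following are equivalent:*

- (a) *$(\ell_1,Y)$ has the ACPP;*
- (b) *$Y$ has $(m_\infty)$ and contains no isomorphic copy of $\ell_1$;*
- (c) *$\mathcal K(\ell_1,Y)$ is an M-ideal;*
- (d) *$(X,Y)$ has the ACPP for every $X$.*

The implication (c) ⇒ $(m_\infty)$ is recorded in [HK] as a conjecture of Lima, Oja, Rao and Werner. The equivalence of (b) and (c) is close to the results of [KW, O]. What I claim as new is their equivalence with (a) and (d).

**Theorem D.** *Let $1<p<\infty$ and $1\le q<\infty$. For each of the following pairs, the WMP, the CPP and the M-ideal property are equivalent.*

- *For $(\ell_p,L_q[0,1])$, they hold exactly when $p>2$ or $q=2$.*
- *For $(L_p[0,1],\ell_q)$, they hold exactly when $q<2$ or $p=2$.*

This contains Miranda's result on $(\ell_2,L_q)$. The M-ideal question for $p=q$ was studied in [KW].

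**Origin of the methods.** James-type theorems were used to produce non-norm-attaining operators in [DJM2]. Our use of boundaries is in the spirit of Godefroy [G]. The main new step is Proposition 2, where a boundary is built from the annihilator of a single rank-one operator.

## 2. Tools

We use the following published results.

**Simons' inequality** [S]. Let $(h_n)$ be a uniformly bounded sequence of real functions on a set $B$. Suppose that $\sum\lambda_nh_n$ attains its supremum whenever $\lambda_n\ge0$ and $\sum\lambda_n=1$. Then
$$\inf_{h\in\operatorname{conv}(h_n)}\ \sup_Bh\le\sup_B\ \limsup_nh_n.$$

A set $B\subset B_{Z^*}$ is a *boundary* for a Banach space $Z$ if for each $z\in Z$ some $b\in B$ satisfies $b(z)=\|z\|$. For a boundary $B$, a bounded sequence $(z_n)$ and $f\in B_{Z^*}$,
$$\limsup\operatorname{Re}f(z_n)\le\sup_{b\in B}\limsup\operatorname{Re}b(z_n).\tag{2}$$
Indeed, if $t$ is smaller than the left side, apply Simons' inequality to a subsequence with $\operatorname{Re}f(z_n)>t$. All its convex combinations have norm greater than $t$.

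**Ball properties** [HWW, Theorem I.2.2]. The space $\mathcal K$ is an M-ideal if and only if, for all $T\in B_{\mathcal L}$, $S_1,S_2,S_3\in B_{\mathcal K}$ and $\varepsilon>0$, some $K\in\mathcal K$ satisfies
$$\|S_j+T-K\|\le1+\varepsilon\qquad(j=1,2,3).\tag{3}$$
In that case, suppose two closed balls intersect and each meets $\mathcal K$. Then, after any increase of both radii, they have a common point in $\mathcal K$.

**Feder–Saphar** [FS]. Let $X$ be reflexive, $g\in\mathcal K^*$ and $t>\|g\|$. Then $g=\sum_{i=1}^\infty x_i\otimes y_i^*$ on $\mathcal K$, with $\sum\|x_i\|\|y_i^*\|<t$.

**Lindenstrauss** [L]. Every separable subspace of a reflexive space lies in the range of a norm-one projection with separable range.

**Kalton–Werner** [KW]. A separable space with $(m_\infty)$ and no copy of $\ell_1$ is $(1+\varepsilon)$-isomorphic to a subspace of $c_0$ for every $\varepsilon>0$.

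The next lemma is standard; compare [HWW, Chapter I] and [GS].

**Lemma 1.**

(i) *If $\mathcal K$ is an M-ideal, then* (A) *holds. If moreover $Y^*$ is separable, then* (A$_s$) *holds.*

(ii) *If $X$ is reflexive and* (A) *holds, then $B_{\mathcal K}$ is strongly dense in $B_{\mathcal L}$. Moreover, on any given separable subspace, each contraction agrees with a sequentially approximable contraction.*

*Proof.* (i) If $\mathcal L^*=\mathcal K^\perp\oplus_1V$, then $V=\{f:\|f|_{\mathcal K}\|=\|f\|\}$. Hence $V$ contains every $u\otimes v$, and by separation $B_{\mathcal K}$ is $\sigma(\mathcal L,V)$-dense in $B_{\mathcal L}$.

Weak and norm closures of convex sets agree. So a contraction $T$ can be approximated in norm on any finite subset of $X$ by elements of $B_{\mathcal K}$, which gives (A). Likewise, $T^*$ can be approximated in norm on any finite subset of $Y^*$ by adjoints of elements of $B_{\mathcal K}$. This gives (A$_s$) when $Y^*$ is separable.

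(ii) Suppose a contraction $T$ is outside the strong closure of $B_{\mathcal K}$. Then some finite sum $g$ of functionals $x\otimes y^*$ satisfies $\|g|_{\mathcal K}\|<\operatorname{Re}g(T)$. By Feder–Saphar, $g$ agrees on $\mathcal K$ with some $h=\sum x_i\otimes y_i^*$ such that $\sum\|x_i\|\|y_i^*\|<\operatorname{Re}g(T)$. Both $g$ and $h$ are continuous for uniform convergence on compact sets. So (A) gives $g(T)=h(T)$, a contradiction.

For the last assertion, let $P$ be a norm-one projection whose range is separable and contains the given subspace. Choose $K_n\in B_{\mathcal K}$ converging to $T$ pointwise on $PX$. Then $K_nP\to TP$ strongly. Since $X^{**}=X$, the contraction $TP$ is sequentially approximable. ∎

## 3. A splitting inequality

Let $\Omega$ be the closure of
$$\{(x,y^*,x\otimes y^*):x\in B_X,\ y^*\in B_{Y^*}\}$$
in $B_{X^{**}}\times B_{Y^*}\times B_{\mathcal L^*}$, with the product of the weak\* topologies. It is compact. For a triple $(u,v,\Phi)\in\Omega$ we always write
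$$\varphi=\Phi-u\otimes v.$$
We use four elementary facts.

- The functional $\varphi$ vanishes on $\mathcal K$. This holds because the adjoint of a compact operator is weak\*-to-norm continuous on bounded sets.
- For each $T$, some triple has $\Phi(T)=\|T\|$, by compactness.
- The set $\Omega$ is invariant under $(u,v,\Phi)\mapsto(\lambda u,v,\lambda\Phi)$ for $|\lambda|=1$.
- The supremum of $\operatorname{Re}(u\otimes v)(R)$ over rank-one $R$ of norm one is $\|u\|\|v\|$.

Say that $(X,Y)$ **splits** if $\|u\|\|v\|+\|\varphi\|\le1$ for every triple in $\Omega$.

**Proposition 2.** *Assume* (R)*, and let $T$ be a sequentially approximable contraction. Then*
$$\|u\|\|v\|+|\varphi(T)|\le1\qquad\text{for all }(u,v,\Phi)\in\Omega.$$

*Proof.* Put $c=\sup_\Omega|\varphi(T)|\le2$. We may assume $c>0$. Let $(K_n)$ approximate $T$ and put $D_n=T-K_n$. For every triple,
$$\Phi(D_n)=(u\otimes v)(D_n)+\varphi(T)\longrightarrow\varphi(T).$$
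The functionals $\Phi$ form a boundary for $\mathcal L$, so (2) gives
$$\limsup\operatorname{Re}f(D_n)\le c\qquad(f\in B_{\mathcal L^*}).\tag{4}$$

Fix a rank-one operator $R$ with $\|R\|=c$, and set
$$B_R=\{u\otimes v:u\in B_{X^{**}},\ v\in B_{Y^*}\}\ \cup\ \{f\in B_{\mathcal L^*}:f(R)=0\}.$$
This set is also a boundary. If $S^*$ attains its norm, then $S$ is normed by an element of the first part. Otherwise, (R) gives $\|S-\lambda R\|\ge\|S\|$ for all scalars $\lambda$. By Hahn–Banach, $S$ is then normed by an element of the second part.

Every $b\in B_R$ satisfies $\limsup\operatorname{Re}b(R+D_n)\le c$. On the first part this holds because $b(D_n)\to0$, and on the second it follows from (4). Applying (2) with the boundary $B_R$ and $f=\Phi$, we obtain
$$\operatorname{Re}(u\otimes v)(R)+\operatorname{Re}\varphi(T)\le c$$
for every triple. Taking the supremum over $R$ and rotating the triple gives
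$$c\,\|u\|\|v\|+|\varphi(T)|\le c.\tag{5}$$

Choose triples with $|\varphi_k(T)|\to c$. By (5), $\|u_k\|\|v_k\|\to0$, so $c=\lim|\Phi_k(T)|\le1$. Dividing (5) by $c$ finishes the proof. ∎

**Lemma 3.** *Suppose that $(X,Y)$ splits.*

(i) *The pair has the ACPP.*

(ii) *Let $T\in B_{\mathcal L}$ and let $\Omega_0\subset\Omega$ be closed and nonempty. Let $(K_n)\subset\mathcal K$ be bounded, with $(u\otimes v)(T-K_n)\to0$ for every triple in $\Omega_0$. Given $S_1,S_2,S_3\in B_{\mathcal K}$ and $\varepsilon>0$, there is $K\in\operatorname{conv}(K_n)$ such that*
$$\operatorname{Re}\Phi(S_j+T-K)\le1+\varepsilon\quad\text{on }\Omega_0\qquad(j=1,2,3).$$
*In particular, (3) holds if $\Omega_0=\Omega$.*

*Proof.* (i) Let $\|T\|_e<\|T\|=1$, and choose a triple with $\Phi(T)=1$. Then $1\le\|u\|\|v\|+\|\varphi\|\|T\|_e$. Splitting forces $\varphi=0$, so $u(T^*v)=1$ and $T^*$ attains its norm at $v$.

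(ii) The functions $\operatorname{Re}\Phi(S_j+T-K_n)$ are continuous and uniformly bounded on the compact set $\Omega_0\times\{1,2,3\}$. They converge pointwise to $\operatorname{Re}[(u\otimes v)(S_j)+\varphi(T)]$, which is at most 1. Apply Simons' inequality. ∎

**Proposition 4.** *Suppose that $(X,Y)$ splits and that $\mathcal K$ is an M-ideal. For every sequentially approximable contraction $T$, there is $S\in T+\mathcal K$ with $\|S^*v\|<1$ for all $v\in B_{Y^*}$.*

*Proof.* First let $D\in T+\mathcal K$ satisfy $\|D\|\le1+\delta$. The balls $B(D,1)$ and $B(0,\delta)$ intersect. They contain the compact operators $D-T$ and $0$, respectively. Hence there is $K\in\mathcal K$ with $\|K\|\le3\delta/2$ and $\|D-K\|\le1+\delta/2$. Iterating, we find a contraction in $T+\mathcal K$ within distance $3\delta$ of $D$.

Let $(K_n)$ approximate $T$. By Lemma 3(ii) with $S_j=0$, there is $K_m'\in\operatorname{conv}\{K_n:n\ge m\}$ with $\|T-K_m'\|\le1+1/m$. Choose a contraction $T_m\in T+\mathcal K$ within $3/m$ of $T-K_m'$. Then $(u\otimes v)(T_m)\to0$ for all $u,v$.

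Put $S=\sum_{m\ge1}2^{-m}T_m\in T+\mathcal K$. Given $v\in B_{Y^*}$, choose $u\in B_{X^{**}}$ norming $S^*v$. The numbers $|(u\otimes v)(T_m)|$ are at most 1 and tend to 0. Therefore
$$\|S^*v\|\le\sum_m2^{-m}|(u\otimes v)(T_m)|<1.\qquad∎$$

## 4. Proofs of Theorem A and the Corollary

In this section $X$ is reflexive.

**Lemma 5.**

(i) *Let $T\in\mathcal L$, $x\in X$ and $y\in Y$. Let $(x_n)$ be weakly null with $\limsup\|x+x_n\|=1$, and put $z_n=(x+x_n)/\max\{1,\|x+x_n\|\}$. There is a triple $(x,v,\Phi)\in\Omega$ such that*
$$\limsup\|y+Tx_n\|=v(y)+\varphi(T)$$
*and $|\Phi(S)|\le\limsup\|Sz_n\|$ for all $S\in\mathcal L$.*

(ii) *If $(X,Y)$ has $(M)$, then it splits.*

*Proof.* (i) Choose $y_n^*\in B_{Y^*}$ norming $y+Tx_n$. Pass to a subnet along which $\|y+Tx_n\|$ tends to its upper limit and $(z_n,y_n^*,z_n\otimes y_n^*)$ converges. Since $\|z_n-x-x_n\|\to0$, the limit has the form $(x,v,\Phi)$. Along this subnet,
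$$y_n^*(y+Tx_n)=y_n^*(y)+y_n^*(Tz_n)-y_n^*(Tx)+o(1)\longrightarrow v(y)+\varphi(T).$$
The bound on $\Phi(S)$ is immediate.

(ii) Fix $(x,v,\Phi)\in\Omega$, a contraction $T$, and $y$ with $\|y\|\le\|x\|$. The point $(x,\,v(y)+\varphi(T))$ lies in the weak closure of
$$\{(z,\ y^*(y+T(z-x))):z\in B_X,\ y^*\in B_{Y^*}\}.$$
This is a bounded subset of a reflexive space. By the Eberlein–Šmulian theorem (weakly compact sets are angelic), the point is the weak limit of a sequence from the set. Thus there are $z_n\in B_X$ converging weakly to $x$ with
$$|v(y)+\varphi(T)|\le\limsup\|y+T(z_n-x)\|\le\limsup\|z_n\|\le1.$$
The middle inequality is $(M)$. Now take the supremum over $y$ and $T$. ∎

### Proof of part 1

**(a) ⇒ (b)** follows from Werner's theorem and Lemma 1(i). **(b) ⇒ (c)** is immediate.

**(c) ⇒ (d).** Take $T,x,y,(x_n)$ as in (1). The case $x=0$ is trivial, so we may normalize to $\limsup\|x+x_n\|=1$. By Lemma 1(ii), we may assume that $T$ is sequentially approximable without changing the vectors $Tx_n$. Lemma 5(i) and Proposition 2 give
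$$\limsup\|y+Tx_n\|\le\|x\|\|v\|+|\varphi(T)|\le1.$$

**(d) ⇒ (a).** The pair splits by Lemma 5(ii). Suppose that for some $T,S_1,S_2,S_3,\varepsilon$ no compact $K$ satisfies (3). Starting from $A_1=\{0\}$, choose inductively $K_n\in B_{\mathcal K}$ and increasing finite sets $A_n\subset B_X$ such that:

- $\|(T-K_n)x\|<1/n$ for all $x\in A_n$;
- for each $K\in\operatorname{conv}(K_1,\dots,K_n)$, there are $j$ and $x\in A_{n+1}$ with $\|(S_j+T-K)x\|>1+\varepsilon$.

The first choice is possible by Lemma 1(ii), and the second by compactness of the convex hull.

Let $X_0$ be the closed span of $\bigcup A_n$. Then $K_n\to T$ pointwise on $X_0$. Apply Lemma 3(ii) to the closed set $\Omega_0=\{(u,v,\Phi)\in\Omega:u\in X_0\}$. It gives $K\in\operatorname{conv}(K_n)$ with $\|(S_j+T-K)|_{X_0}\|\le1+\varepsilon$ for all $j$. This contradicts the construction. ∎

### Proof of part 2

Strict $(M)$ implies the WMP by [HK, Theorem 3.1].

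Conversely, assume the WMP, and hence the CPP. By part 1 and Lemma 5(ii), $\mathcal K$ is an M-ideal and the pair splits. Suppose strict $(M)$ fails. After normalization, there are a contraction $T$, vectors with $\|y\|<\|x\|$, and a weakly null $(x_n)$ such that
$$\limsup\|y+Tx_n\|\ge\limsup\|x+x_n\|=1.\tag{6}$$
By Lemma 1(ii), we may take $T$ sequentially approximable. The triple from Lemma 5(i) satisfies
$$1\le v(y)+\varphi(T)\le\|v\|\|y\|+1-\|v\|\|x\|.$$
Hence $v=0$, so $\Phi=\varphi\in\mathcal K^\perp$ and $\Phi(T)=1$.

Take $S\in T+\mathcal K$ from Proposition 4. Then $\Phi(S)=1$, so $\|S\|=1$. The adjoint $S^*$ does not attain its norm, so neither does $S$. But $\limsup\|Sz_n\|\ge|\Phi(S)|=1$. Thus a subsequence of $(z_n)$ is maximizing for $S$, and it converges weakly to $x\ne0$. This contradicts the WMP. ∎

### Proof of part 3

It suffices to show that $(M)$ implies strict $(M)$ under the stated hypotheses. The Opial cases are also in [HK, Lemma 3.3 and Proposition 3.4].

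Suppose (6) holds with $\|y\|<\|x\|$. By $(M)$, the convex function $F(w)=\limsup\|w+Tx_n\|$ is at most 1 on $\|x\|B_Y$. It equals 1 at the interior point $y$, so it is identically 1 on that ball. Each hypothesis now gives a contradiction.

- If $X$ has the Opial property, then $F(0)\le\limsup\|x_n\|<1$.
- If $Y$ has the Opial property, then $F(0)<F(w)$ for $w\ne0$.
- If $Y$ is uniformly convex, then $F(w)=F(-w)=1$ with $w\ne0$ forces $F(0)<1$. ∎

### Proof of the Corollary

By [HK, Lemma 3.3 and Proposition 3.4], the pair $(E,E)$ has $(M)$ exactly when $E$ does. It has strict $(M)$ exactly when the identity of $E$ satisfies the strict inequality, and this is equivalent to $E$ having $(M)$ and the Opial property. These properties of a space pass to subspaces. The forward implications therefore follow from Lemmas 5(ii) and 3(i), and from [HK, Theorem 3.1].

Conversely, suppose the identity violates (1), or its strict version, at $x,y,(x_n)$. Pass to a subsequence along which $\|y+x_n\|$ tends to its upper limit. The violation then persists along all further subsequences. The sequence cannot be norm null, so we may assume it is basic. The closed span $E$ of $x$, $y$ and the $x_n$ has a basis. By Theorem A, $(E,E)$ fails the CPP, or the WMP, respectively. ∎

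## 5. Proof of Theorem B

**Part 1.** The M-ideal property implies the ACPP by Werner's theorem, and the ACPP implies (R). Under (R) and (A$_s$), Proposition 2 shows that the pair splits. Lemma 3(ii) then gives (3). The assertion about separable $Y^*$ now follows from Lemma 1(i).

**Part 2.** One implication is [HK, Theorem 4.3]. For the other, assume the weak\*-to-weak\* maximizing property. It implies the ACPP, because adjoints of compact operators send weak\* null sequences to norm null sequences. By the proof of part 1, the pair splits and $\mathcal K$ is an M-ideal.

Suppose strict $(sM^*)$ fails. After normalization,
$$\ell:=\limsup\|x^*+T^*y_\alpha^*\|\ge\limsup\|v+y_\alpha^*\|=1,$$
where $\|T\|\le1$, $\|x^*\|<\|v\|$ and $(y_\alpha^*)$ is bounded and weak\* null. Put $v_\alpha=(v+y_\alpha^*)/\max\{1,\|v+y_\alpha^*\|\}$. Passing to a subnet, choose $x_\alpha\in B_X$ so that $(x^*+T^*y_\alpha^*)(x_\alpha)\to\ell$ and $(x_\alpha,v_\alpha,x_\alpha\otimes v_\alpha)\to(u,v,\Phi)$. Then
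$$1\le\ell=u(x^*)+\varphi(T)\le\|u\|\|x^*\|+1-\|u\|\|v\|.$$
Thus $u=0$, $\Phi\in\mathcal K^\perp$ and $\Phi(T)=1$.

For $S$ from Proposition 4 we have $\Phi(S)=1$. Hence $\|S^*v_\alpha\|\to1=\|S\|$, although $S^*$ does not attain its norm. Fix $y$ with $v(y)=1$, and choose indices $\alpha_n$ with $\|S^*v_{\alpha_n}\|\to1$ and $|v_{\alpha_n}(y)|>1/2$. This maximizing sequence is not weak\* null, a contradiction. ∎

## 6. Proof of Theorem C

The implication (c) ⇒ (a) is Werner's theorem, and (d) ⇒ (a) is trivial.

### (a) ⇒ (b)

We first prove the following statement.

> $(*)$ If $\|z_n\|\to c$ and $\limsup\|z_n-z\|<c$ for some $z\in Y$, then $\limsup\operatorname{Re}y^*(z_n)=c$ for some $y^*\in B_{Y^*}$.

We may assume all $z_n\ne0$. Define $T:\ell_1\to Y$ by $Te_n=(1-1/n)\,c\,z_n/\|z_n\|$. Compare $T$ with the finite-rank operator sending $e_n$ to $Te_n$ for $n\le N$ and to $z$ for $n>N$. For large $N$ this gives $\|T\|_e<c=\|T\|$. So $\sup_n|y^*(Te_n)|=c$ for some $y^*\in B_{Y^*}$. Each term is smaller than $c$, so the upper limit is $c$. Rotating $y^*$ proves $(*)$.

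*Property $(m_\infty)$.* Let $(y_n)$ be weakly null. It suffices to show that $b=\max\{a,\|y\|\}$ along every subsequence for which $a=\lim\|y_n\|$ and $b=\lim\|y+y_n\|$ exist. Weak lower semicontinuity gives $b\ge\|y\|$. If $b<a$, then $(*)$ with $z_n=y_n$ and $z=-y$ gives $a=0$, which is impossible. If $b>\max\{a,\|y\|\}$, then $(*)$ with $z_n=y+y_n$ and $z=y$ gives $b\le\|y\|$, which is also impossible.

*No copy of $\ell_1$.* Suppose $E\subset Y$ is isomorphic to $\ell_1$, and regard $E$ as a real space. We use a symmetric type, an idea from [KM].

Let $(w_i)$ be dense in $E$. Apply the Borsuk–Ulam theorem to the odd map $b\mapsto(\|w_i+b\|-\|w_i-b\|)_{i\le n}$ on the sphere of an $(n+1)$-dimensional subspace. This gives unit vectors $b_n\in E$ with $\|w_i+b_n\|=\|w_i-b_n\|$ for $i\le n$. After passing to a subsequence,
$$\tau(w)=\lim\|w+b_n\|=\lim\|w-b_n\|$$
exists for all $w\in E$. The function $\tau$ is convex and 1-Lipschitz.

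Let $w$ be a point of Gâteaux differentiability of $\tau$ with $\tau(w)>1$. Apply $(*)$ to $z_n=w+b_n$ and $z=w$. We get a real functional $f$ on $E$ of norm at most one, and a subsequence along which $f(b_n)\to t$, with $f(w)+t=\tau(w)$. Since $f+t\le\tau$ on $E$, we have $f=\tau'(w)$.

Now apply $(*)$ to $w-b_n$ along this subsequence. By the same argument, the resulting functional is again $\tau'(w)=f$. Hence also $f(w)-t=\tau(w)$. Thus $t=0$ and $\tau(w)\le\|w\|$.

By Mazur's theorem, the points of Gâteaux differentiability are dense. So $\tau(w)\le\max\{1,\|w\|\}$ on all of $E$. We can therefore choose $n_1<n_2<\cdots$ inductively so that $\|\sum_{i\le k}\pm b_{n_i}\|<2$ for all $k$ and all signs. This contradicts the fact that $\ell_1$ has cotype 2.

### (b) ⇒ (c)

We verify (3). The ranges of $T,S_1,S_2,S_3$ lie in a separable subspace of $Y$. Since $\varepsilon$ is arbitrary, the Kalton–Werner theorem lets us assume $Y\subset c_0$.

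Fix $m>1/\varepsilon$. By compactness, choose $N_1$ with $|(S_je_n)(i)|\le\varepsilon$ for all $j,n$ and all $i>N_1$. For $k=1,\dots,m$, make two choices in turn.

- Choose a finite set $F_k\subset B_Y$ that approximates every element of $B_Y$ within $\varepsilon$ on the first $N_k$ coordinates.
- Choose $N_{k+1}>N_k$ with $|z(i)|\le\varepsilon$ for all $z\in F_k$ and $i>N_{k+1}$.

Let $z_{n,k}\in F_k$ approximate $Te_n$ in this sense. Define a finite-rank operator by $Ke_n=\frac1m\sum_kz_{n,k}$.

Fix a coordinate $i$. The number $|(Te_n-z_{n,k})(i)|$ is at most $\varepsilon$ if $i\le N_k$, and at most $1+\varepsilon$ if $i>N_{k+1}$. At most one $k$ remains, and for it the number is at most 2. Considering $i\le N_1$ and $i>N_1$ separately, we get
$$\|S_j+T-K\|\le1+2\varepsilon+1/m\le1+3\varepsilon.$$

### (b) ⇒ (d)

We claim that every net $y_\alpha^*\to v$ converging weak\* in $B_{Y^*}$ satisfies
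$$\|v\|+\limsup\|y_\alpha^*-v\|\le1.\tag{7}$$
Otherwise, choose $w_0\in B_Y$ and $d<\limsup\|y_\alpha^*-v\|$ with $|v(w_0)|+d>1$. Inductively choose $\alpha_n$ and $w_n\in B_Y$ with
$$|(y_{\alpha_n}^*-v)(w_i)|<1/n\quad(i<n),\qquad|(y_{\alpha_n}^*-v)(w_n)|>d.$$
On the closed span $E$ of the $w_i$, the functionals $y_{\alpha_n}^*$ converge pointwise to $v$.

Take $J:E\to c_0$ with $\|w\|\le\|Jw\|\le(1+\varepsilon)\|w\|$. By Hahn–Banach, there are $f_n\in B_{\ell_1}$ with $J^*f_n=y_{\alpha_n}^*|_E$. Along a subsequence, $f_n\to f$ coordinatewise. Then $J^*f=v|_E$ and $\|f\|+\limsup\|f_n-f\|\le1$. Hence $|v(w_0)|+d\le1+\varepsilon$, which is false for small $\varepsilon$. This proves (7).

If a triple in $\Omega$ is the limit of $(x_\alpha,y_\alpha^*,x_\alpha\otimes y_\alpha^*)$, then $\varphi(T)=\lim(y_\alpha^*-v)(Tx_\alpha)$. So (7) shows that $(X,Y)$ splits for every $X$. Lemma 3(i) gives the ACPP. ∎

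## 7. Proof of Theorem D

The spaces $\ell_r$, $1\le r<\infty$, have bases and the Opial property. By Theorem A, the three properties are equivalent to $(M)$ for the pairs in question.

Every operator $L_p\to\ell_1$ is compact, so $(L_p,\ell_1)$ has the CPP. For $q>1$, taking adjoints shows that $(L_p,\ell_q)$ has the CPP exactly when $(\ell_{q'},L_{p'})$ does [GMPZ, Proposition 2.3]. It therefore suffices to decide when $(\ell_p,L_q)$ has $(M)$.

### The cases $p>2$ or $q=2$

Every operator from $\ell_p$ into a space of cotype $r<p$ is compact. Otherwise it would be bounded away from zero on a normalized block sequence, giving $n^{1/r}\le Cn^{1/p}$ for all $n$. This settles $p>\max\{2,q\}$.

There remain the cases $p\le q=2$ and $2<p\le q$. For a contraction $T$ and a weakly null $(x_n)$, we have
$$\|y+Tx_n\|^q=\|y\|^q+\|Tx_n\|^q+o(1).$$
For $q=2$ this is clear. For $2<p\le q$, the operator $T$ is compact as a map into $L_1$, which has cotype 2. So $Tx_n\to0$ in measure, and the Brezis–Lieb lemma [BL] gives the identity.

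Also $\|x+x_n\|^p=\|x\|^p+\|x_n\|^p+o(1)$. Since $p\le q$, (1) follows.

### The case $p\le2$ and $q\ne2$

Let $\eta_n$ be independent random variables, equal to $2$ with probability $1/3$ and to $-1$ with probability $2/3$. If $q>2$, let $\zeta_n$ be disjointly supported unit vectors in $L_q$. If $q<2$, let $\zeta_n$ be independent and uniformly distributed on the scalars of modulus one.

We claim that there are $C,c>0$ such that every finitely supported unit vector $a\in\ell_2$ satisfies
$$\Big\|\sum a_n\eta_n\Big\|_q^q\le\|\eta_1\|_q^q+Cs^2,\qquad\Big\|\sum a_n\zeta_n\Big\|_q^q\le1-cs^2,\tag{8}$$
where $s=(1-\max|a_n|^2)^{1/2}$. We may assume that $|a_1|$ is maximal. All constants below depend only on $q$. We use the upper Khintchine inequality for independent, uniformly bounded, mean-zero variables.

*First estimate.* If $|a_1|<1/2$, then $s^2>3/4$, and Khintchine's inequality suffices. Otherwise use
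$$|z+w|^q\le|z|^q+q|z|^{q-2}\operatorname{Re}(\bar zw)+C_0\big(|w|^2+|w|^{\max\{2,q\}}\big)\qquad(\tfrac12\le|z|\le2).$$
This follows from Taylor's formula for $|w|\le1/4$, and by enlarging $C_0$ for $|w|>1/4$. Take $z=a_1\eta_1$ and $w=\sum_{n\ge2}a_n\eta_n$, and integrate. The linear term has mean zero, and the last term has mean $O(s^2)$.

*Second estimate.* For $q>2$,
$$\sum|a_n|^q\le(1-s^2)^{(q-2)/2}\le1-\min\{1,(q-2)/2\}\,s^2.$$
For $q<2$, put $Z=\sum a_n\zeta_n$ and $W=Z-a_1\zeta_1$. Then
$$|Z|^2-1=2\operatorname{Re}(\overline{a_1\zeta_1}\,W)+|W|^2-s^2,$$
so Khintchine's inequality gives $\big\||Z|^2-1\big\|_4\le C_1s$. Expanding the square and then applying Hölder's inequality,
$$
\begin{aligned}
s^2\le1-\sum|a_n|^4&\le\mathbb E(|Z|^2-1)^2\\
&\le\big\||Z|-1\big\|_2\,\big\||Z|+1\big\|_4\,\big\||Z|^2-1\big\|_4\le C_2\,s\,\big\||Z|-1\big\|_2.
\end{aligned}
$$
Since $\mathbb E|Z|^2=1$, it follows that
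$$2(1-\mathbb E|Z|)=\big\||Z|-1\big\|_2^2\ge s^2/C_2^2.$$
Hölder's inequality now gives $\mathbb E|Z|^q\le(\mathbb E|Z|)^{2-q}\le1-cs^2$. This proves (8).

*Failure of $(M)$.* Choose $\beta>0$ with $\beta^qC\le c$, and put $N=(1+\beta^q\|\eta_1\|_q^q)^{1/q}$. In $L_q\oplus_qL_q$, which is isometric to $L_q$, consider the unit vectors
$$\xi_n=N^{-1}(\zeta_n,\beta\eta_n),\qquad y=(0,\mathbf 1).$$
By (8), $\|\sum a_n\xi_n\|\le\|a\|_2\le\|a\|_p$. So $Te_n=\xi_n$ defines a contraction on $\ell_p$.

For real $t$, the function $g(t)=\|ty+\xi_n\|^q$ does not depend on $n$. It satisfies $g(0)=1$ and
$$g'(0)=q\,(\beta/N)^{q-1}\,\frac{2^{q-1}-2}{3}\ne0.$$
Property $(M)$, applied to $te_1$, $ty$ and $x_n=e_n$, would give $g(t)\le(1+|t|^p)^{q/p}=1+o(|t|)$ for both signs of $t$. This is impossible, so $(M)$ fails. ∎
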